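\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Core}{\mathcal C}
\newcommand{\Wing}{\mathcal W}

\title{Closed nodal lines, log-concave hot spots,\\ and the vertices of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{hot spots} conjecture holds on convex planar domains, and on arbitrary Lipschitz domains its failure is limited by a sharp constant. We show that neither fact survives when Lebesgue measure is replaced by a log-concave measure, already in the plane. For an explicit sum of four independent exponential vectors, the first nontrivial eigenfunction tends to $-\infty$ at infinity, so that its nodal line is closed. It follows that every bounded convex planar domain carries a smooth log-concave weight whose first Neumann eigenfunction is negative on the whole boundary, and one for which Payne's nodal line conjecture fails. Dimension two is optimal. Returning to the unweighted Laplacian, we construct in all large dimensions a simplex whose first Neumann eigenfunction has the same sign at every vertex, and has a nodal domain that is not simply connected.
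\end{abstract}

\section{Introduction}

Rauch's \emph{hot spots} conjecture~\cite{Rauch} predicts where an insulated body stays warmest. After a long time, a generic temperature distribution in a domain $\Omega$ differs from its mean by approximately a multiple of the first nontrivial Neumann eigenfunction $\psi_\Omega$. The conjecture asks that the extrema of $\psi_\Omega$ lie on $\partial\Omega$.

The conjecture is false for planar domains with holes~\cite{BW} and for starlike domains in $\RR^3$~\cite{AB}. The version for convex sets, which goes back to Kawohl~\cite{Kawohl}, was disproved in high dimensions by de Dios Pont~\cite{dD}. The failure is always limited, however. Following~\cite{Steinerberger,MPW}, de Dios Pont, Hsu and Taylor~\cite{dDHT} found the optimal constant in
\begin{equation}\label{eq:ratio}
\max_{\overline\Omega}\psi_\Omega\le S_d\,\max_{\partial\Omega}\psi_\Omega ,\qquad \Omega\subset\RR^d,
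\end{equation}
with $S_2=3.1642\ldots$, together with sharp bounds on the measure of the set where $\psi_\Omega$ exceeds a given multiple of its boundary maximum.

On the positive side, $\psi_\Omega$ has no interior critical points on a triangle~\cite{JM}, where both of its extrema are attained only at vertices~\cite{CGY}. Recently, OpenAI~\cite{OpenAI} proved the conjecture for all smooth simply connected planar domains; see~\cite{Banuelos} for an exposition and for the Lipschitz case.

The counterexample in~\cite{dD} starts from an extension of the conjecture to log-concave measures. These are the limits of marginals of convex bodies, and a convex body that is thin in all but two directions is governed by a log-concave measure in the plane. The extension is shown in~\cite{dD} to fail in high dimensions. The planar weights constructed there supply the initial data for a heat flow, and the interior maximum is found only after this extra variable has been added. Positive results for the Gaussian weight on special domains are given in~\cite{HS}. This leaves a natural question: \emph{Does the planar theorem, or at least a bound like~\eqref{eq:ratio}, hold for log-concave measures in the plane?}

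\begin{definition}
Let $m$ be a log-concave probability measure, with density proportional to $e^{-V}$ on its support. We write
\[
\mu(m):=\inf\Big\{\int|\nabla f|^2\,dm\ :\ \int f\,dm=0,\ \int f^2\,dm=1\Big\}.
\]
A minimizer $\psi_m$ is called a \emph{first eigenfunction}. It solves $L\psi_m=-\mu(m)\psi_m$, where $L:=\Delta-\nabla V\cdot\nabla$, with Neumann conditions on the boundary of the support. We say that $\mu(m)$ is \emph{simple} if $\psi_m$ exists and is unique up to sign.
\end{definition}

In one dimension $\psi_m$ is monotone, and the conjecture holds. In this paper, we show that in two dimensions it fails in the strongest possible way. The example is explicit.

\begin{theorem}\label{thm:plane}
Let $E_1,\dots,E_4$ be independent standard exponential variables, and let $m_{\epsilon,b}$ be the law of
\begin{equation}\label{eq:Z}
Z=\sum_{j=1}^4E_jv_j,\qquad v_1,v_2=(-1,\pm\epsilon),\qquad v_3,v_4=b^{-1}(1,\pm4/\epsilon).
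\end{equation}
If $\epsilon>0$ is small enough, and $b$ is large enough depending on $\epsilon$, then $\mu(m_{\epsilon,b})$ is simple. For one choice of sign, the first eigenfunction satisfies
\[
\psi(0)>0,\qquad \lim_{|z|\to\infty}\psi(z)=-\infty.
\]
\end{theorem}

In particular, the positive nodal domain is bounded. This property is stable, and can be moved into any convex domain.

\begin{theorem}\label{thm:neumann}
Let $\Omega\subset\RR^2$ be a bounded convex domain, $D\subset\Omega$ an open disc, and $\eta>0$. There is a smooth, strongly convex $V:\RR^2\to\RR$ such that, for the probability measure $m\propto\1_\Omega e^{-V}dz$, the eigenvalue $\mu(m)$ is simple and, for one choice of sign,
\[
\psi_m<0\ \text{ on }\ \overline\Omega\setminus D,\qquad
m\big(\{\psi_m>\max_{\partial\Omega}\psi_m\}\big)>1-\eta .
\]
In particular $\max_{\partial\Omega}\psi_m<0<\max_\Omega\psi_m$, and~\eqref{eq:ratio} fails for every positive constant.
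\end{theorem}

Without a weight, a Neumann nodal domain of this kind is impossible on any Lipschitz domain, because the first positive Neumann eigenvalue is smaller than the first Dirichlet eigenvalue~\cite{Filonov}. Payne~\cite{Payne} conjectured that the nodal line of the second \emph{Dirichlet} eigenfunction also reaches the boundary. This is true for convex domains~\cite{Melas,Alessandrini,Sun}. It is false for some multiply connected domains~\cite{HHN}, Schr\"odinger operators~\cite{LN} and surfaces~\cite{Freitas}. The positive result does not extend to log-concave weights.

\begin{corollary}\label{cor:dirichlet}
For $\Omega$ and $D$ as above, there is a smooth, strongly convex $V$ such that the second Dirichlet eigenvalue of $-L$ in $\Omega$ is simple, and the nodal set of its eigenfunction is contained in $D$.
\end{corollary}

The measure $m_{\epsilon,b}$ is a limit of planar marginals of simplices. This gives a result about the ordinary Laplacian, in sharp contrast with the case of triangles.

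\begin{theorem}\label{thm:simplex}
For every sufficiently large $N$ there is a simplex $\Sigma\subset\RR^N$ whose first nontrivial Neumann eigenvalue is simple and such that, for one choice of sign,
\begin{enumerate}
\item $\psi_\Sigma$ is negative at every vertex of $\Sigma$;
\item the nodal domain $\{\psi_\Sigma<0\}$ is not simply connected.
\end{enumerate}
\end{theorem}

Thus no vertex of $\Sigma$ is even warmer than average. The simplices are not centrally symmetric, but the second statement limits what can be expected from the topological picture of level sets proposed for symmetric convex bodies by Jerison~\cite{Jerison}.

\begin{remark}
We do not settle the conjecture for unweighted convex bodies in $\RR^3$, and we do not show that the hot spot of the simplices in Theorem~\ref{thm:simplex} is an interior point. In Theorem~\ref{thm:neumann} the interior extremum is the one of smaller modulus. We do not know whether $|\psi_m|$ always attains its maximum on the boundary in the plane, as it does when $V=0$~\cite{DJY}.
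\end{remark}

\begin{remark}
Several ideas come from~\cite{dD}: transporting an eigenfunction along a strong drift, obtaining a heat equation as a limit, using dimension-free Harnack inequalities for compactness, and lifting a weight to a convex set. The new ingredient is a convex potential that feeds \emph{negative} values into both sides of the heat flow. The positive nodal domain then closes up within the plane.
\end{remark}

\paragraph{Organization of the paper:} Section~\ref{sec:apriori} contains general estimates for log-concave measures. Section~\ref{sec:construction} explains the example and reduces Theorem~\ref{thm:plane} to two propositions, which are proved in Sections~\ref{sec:effective} and~\ref{sec:barrier}. Section~\ref{sec:bounded} proves Theorem~\ref{thm:neumann} and Corollary~\ref{cor:dirichlet}, and Section~\ref{sec:simplex} proves Theorem~\ref{thm:simplex}.

\section{The a priori bounds}\label{sec:apriori}

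We allow log-concave measures whose support has lower dimension, in which case gradients are taken along its affine hull. The space $H^1(m)$ consists of the functions with $\int(f^2+|\nabla f|^2)\,dm<\infty$. Smooth compactly supported functions on the affine hull are dense in it. We write $B_r$ for the open ball of radius $r$ about the origin.

The semigroup $P_t=e^{tL}$ of any log-concave measure satisfies, almost everywhere,
\begin{equation}\label{eq:BE}
|\nabla P_tf|\le P_t|\nabla f|,\qquad
(P_tg(z))^2\le P_t(g^2)(z')\,e^{|z-z'|^2/(2t)},
\end{equation}
for $f\in H^1(m)$ and $0\le g\in L^2(m)$. For smooth potentials these are the Bakry--\'Emery estimate and Wang's Harnack inequality~\cite{Wang,BGL}. In general, $\supp m$ is an $\mathrm{RCD}(0,\infty)$ space~\cite{AGS}, and they are proved in~\cite{Savare} and~\cite{Li}, respectively.

\begin{lemma}\label{lem:growth}
Let $\psi$ be a first eigenfunction of $m$, let $\mu=\mu(m)$, and assume that $m(B_\varrho)\ge\frac12$. Then $\psi$ is locally Lipschitz on the closed convex set $\supp m$, and
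\[
|\psi(z)|\le\sqrt2\,e^{\sqrt\mu(|z|+\varrho)},\qquad |\nabla\psi(z)|\le\sqrt{2\mu}\,e^{\sqrt\mu(|z|+\varrho)}.
\]
\end{lemma}

\begin{proof}
Integrating the second inequality in~\eqref{eq:BE} over $z'\in B_\varrho$ gives
\[
P_tg(z)\le\sqrt2\,e^{(|z|+\varrho)^2/(4t)}\|g\|_{L^2(m)}.
\]
Since $\psi=e^{\mu t}P_t\psi$, we have $|\psi|\le e^{\mu t}P_t|\psi|$ and $|\nabla\psi|\le e^{\mu t}P_t|\nabla\psi|$. Now take $t=(|z|+\varrho)/(2\sqrt\mu)$.
\end{proof}

We will also use the following fact: if log-concave densities converge weakly to a density $\rho$, then they converge uniformly on compact subsets of the interior of $\supp\rho$. (They converge almost everywhere by~\cite[Proposition~2]{CS}, and their logarithms are concave.) The next lemma covers every limit taken in this paper, except for the Dirichlet problem.

\begin{lemma}[Stability]\label{lem:stability}
Let $\xi_n$ and $\xi$ be random vectors in $\RR^p$ with log-concave densities, with $\xi_n\to\xi$ in law. Let $A_n\to A\ne0$ be linear maps from $\RR^p$ to $\RR^q$, and let $m_n$ and $m$ be the laws of $A_n\xi_n$ and $A\xi$. Assume that $\mu(m)$ is simple and that
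\begin{equation}\label{eq:moment}
\sup_n\int e^{\vartheta|z|}\,dm_n<\infty\quad\text{for some }\vartheta>2\sqrt{\mu(m)}.
\end{equation}
Then $\mu(m_n)\to\mu(m)$, and $\mu(m_n)$ is simple for large $n$. With a suitable choice of signs, $\psi_{m_n}(z_n)\to\psi_m(z)$ whenever $z_n\in\supp m_n$ and $z_n\to z\in\supp m$.
\end{lemma}

\begin{proof}
Testing with smooth compactly supported functions of the orthogonal projection onto the range of $A$ shows that $\limsup\mu(m_n)\le\mu(m)$.

Suppose for now that $m_n$ has a first eigenfunction $\psi_n$, and extend it to $\RR^q$ by composing with the nearest point projection onto $\supp m_n$. Lemma~\ref{lem:growth} applies with a fixed $\varrho$, so a subsequence converges locally uniformly to a locally Lipschitz function $\psi$. The same lemma and~\eqref{eq:moment} make $\psi_n^2$ uniformly integrable with respect to $m_n$. Hence $\int\psi\,dm=0$ and $\int\psi^2dm=1$.

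Let $\rho_n,\rho$ be the densities of $\xi_n,\xi$, and let $U$ be an open set compactly contained in the interior of $\supp\rho$. The fields $G_n=(\nabla\psi_n)\circ A_n$ are bounded on $U$ and satisfy $\nabla(\psi_n\circ A_n)=A_n^TG_n$. Any weak limit $G$ therefore satisfies $\nabla(\psi\circ A)=A^TG$. This says that $(\nabla\psi)\circ A$ is the orthogonal projection of $G$ onto the range of $A$. Since $\rho_n\to\rho$ uniformly on $U$,
\[
\int_U|(\nabla\psi)\circ A|^2\rho\le\liminf\int_U|G_n|^2\rho_n\le\liminf\mu(m_n).
\]
Letting $U$ increase, we see that $\psi$ is a first eigenfunction of $m$ and that the eigenvalues converge. Simplicity of $\mu(m)$ has not been used so far.

This also settles existence. Let $\nu$ be log-concave with $\int e^{\vartheta|z|}d\nu<\infty$ and $\vartheta>2\sqrt{\mu(\nu)}$. Condition $\nu$ on compact convex sets exhausting the relative interior of its support. The conditioned measures have first eigenfunctions by Rellich's theorem, and by the above so does $\nu$. This applies to $\nu=m_n$ for large $n$.

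Finally, two orthogonal first eigenfunctions of $m_n$, for infinitely many $n$, would converge along a subsequence to two orthogonal first eigenfunctions of $m$. So $\mu(m_n)$ is eventually simple, and every subsequential limit of $\psi_n$ equals $\pm\psi_m$ on $\supp m$.
\end{proof}

\begin{lemma}\label{lem:exterior}
Let $m$ be a log-concave measure in $\RR^2$ with $\mu(m)$ simple, and let $\overline{B_X}$ lie in the interior of its support. If $\psi_m(0)>0$ and $\psi_m\le-M<0$ on $\partial B_X$, then $\psi_m\le-M$ on $\supp m\setminus B_X$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_m$ and $\mu=\mu(m)$. The functions $g_1=\psi_+\1_{|z|<X}\ne0$ and $g_2=\psi_+\1_{|z|>X}$ have disjoint supports and satisfy $\int|\nabla g_i|^2dm=\mu\int g_i^2dm$. If $g_2\ne0$, a combination of them is a first eigenfunction that vanishes on $\partial B_X$, contradicting simplicity. So $\psi\le0$ outside $B_X$. Now $g=(\psi+M)_+\1_{|z|>X}$ satisfies $\int|\nabla g|^2dm=\mu\int\psi g\,dm\le0$, and hence $g=0$.
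\end{proof}

\section{The construction}\label{sec:construction}

From now on $z=(x,y)\in\RR^2$ and $0<\epsilon\le\frac1{10}$. We write $\rho=e^{-V}$ for the density of $m_{\epsilon,b}$, which is log-concave because $Z$ is a linear image of a log-concave vector. Two wedges play a role:
\[
T:=\{|y|\le-\epsilon x\},\qquad \Wing:=\{x>\epsilon|y|/4\}.
\]
The thin wedge $T$ is spanned by $v_1,v_2$ and carries almost all of the mass. The wide wedge $\Wing$ is the interior of the cone spanned by $v_3,v_4$.

The following heuristics explain the choice; they are not used in the proof. On $T$ the problem is nearly one-dimensional, and $\psi$ is positive near the apex and negative for $x<-3$. Outside $T$ the drift $-\nabla V$ is very strong, and $\psi$ is nearly constant along its flow lines. In $\Wing$ these lines are horizontal. Between the wedges they are nearly perpendicular to $\partial T$. A line leaving $\Wing$ at height $y$ thus lands in $T$ near $x=-3\epsilon|y|/4$. As a result, the values of $\psi$ carried into $\Wing$ are positive for $y$ in a bounded interval, and negative on both sides of it.

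Far out in $\Wing$, with $\tau=x/b$, the eigenvalue equation becomes $\partial_\tau\psi\approx\partial_y^2\psi+\mu\psi$. The last term amplifies $\psi$ but has no effect on its sign. The heat flow erases the bounded positive interval in finite time, and the nodal line closes.

\subsection{Convergence to an effective problem}

Let $\Phi(x):=c\,(3+x)e^{-x/3}$ for $x\le0$, where $c>0$ is such that $\int_{-\infty}^0\Phi^2\,|x|e^x\,dx=1$. This is an increasing function. We only need to compare $\psi$ with $\Phi$ on the \emph{core}
\[
\Core:=T\cap\{|z|\le1000\}.
\]

\begin{proposition}\label{prop:effective}
For every $\eta>0$ there is $\epsilon_0>0$ with the following property. If $\epsilon\le\epsilon_0$ and $b\ge\epsilon^{-2}$, then $\mu:=\mu(m_{\epsilon,b})$ is simple, $|\mu-\frac29|\le\eta$, and for one choice of sign $|\psi(x,y)-\Phi(x)|\le\eta$ on $\Core$.
\end{proposition}

Set $a:=-\Phi(-4)/3>0$ and $H:=\Phi(0)+3a$. Note that $\Phi(0)=3c>a$. We now fix $\epsilon$ so small that, for all $b\ge\epsilon^{-2}$,
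\begin{equation}\label{eq:fixed}
0.2\le\mu\le0.23,\qquad |\psi-\Phi|\le a\ \text{ on }\Core .
\end{equation}
In particular, $\psi(0)>0$.

\subsection{Closing the nodal line}

Let $\kappa:=\sqrt{b^2/4-\mu}$ and $\theta:=b/2-\kappa$, so that $\theta^2-b\theta+\mu=0$ and $0<\theta<\frac12$. Define
\[
I(z):=x-\tfrac\epsilon2|y|+6,\qquad f(s):=H\,s_+^3\,e^{s},\qquad p_1:=f(I),
\]
and, on the set $\{I\ge0\}$,
\[
p_2(z):=\Lambda\,e^{bx/2}K_0(\kappa|z-z_1|),\qquad z_1:=(-7,0).
\]
Here $K_0>0$ is the modified Bessel function, and $I(z_1)<0$. The set $\{I\ge0\}\setminus\Wing$ is compact, since $\frac\epsilon2|y|-6\le x\le\frac\epsilon4|y|$ on it. We choose $\Lambda=\Lambda(\epsilon,b)$ so large that
\begin{equation}\label{eq:Lambda}
p_2>p_1\quad\text{on }\{I\ge0\}\setminus\Wing.
\end{equation}
Let $p:=\min(p_1,p_2)$ on $\{I\ge0\}$ and $p:=0$ elsewhere. This is a continuous function with $0\le p\le p_1$. Our barrier is
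\begin{equation}\label{eq:barrier}
w:=-a-a\,e^{\theta x}+p .
\end{equation}

\begin{proposition}\label{prop:barrier}
If $b$ is large enough, then $\psi\le w$ in $\RR^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Since $K_0(r)\le\sqrt{\pi/(2r)}\,e^{-r}$ and $|z-z_1|\ge x$, we have
\[
p_2(z)\le C\,|z-z_1|^{-1/2}\,e^{\theta x},
\]
with $C$ independent of $z$. So there is $X>0$ such that $p\le ae^{\theta x}$ for $|z|\ge X$. By Proposition~\ref{prop:barrier}, $\psi\le-a$ there.

By~\eqref{eq:global} below, $\nabla V$ is bounded, and $L|z|\ge-\|\nabla V\|_\infty$. Let $\delta:=\mu a/\|\nabla V\|_\infty$ and
\[
g:=\big(\psi+a+\delta(|z|-X)\big)_+\1_{|z|>X}\in H^1(m_{\epsilon,b}).
\]
Integrating by parts,
\[
\int|\nabla g|^2\rho=\int g\,\big(\mu\psi-\delta L|z|\big)\rho\le\big(-\mu a+\delta\|\nabla V\|_\infty\big)\int g\rho=0 .
\]
Hence $g=0$, which shows that $\psi\to-\infty$.
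\end{proof}

\section{The effective problem}\label{sec:effective}

The effective problem is the one associated with the law $m_0$ of $(-E_1-E_2,0)$. In the variable $s=-x>0$, its density is $\sigma(s)=se^{-s}$, and $\Phi=c\,(3-s)e^{s/3}$.

\begin{lemma}\label{lem:gamma}
We have $\mu(m_0)=\frac29$. This eigenvalue is simple, with eigenfunction $\Phi$.
\end{lemma}

\begin{proof}
We use the classical argument for monotone eigenfunctions (see~\cite{CW}). Here primes denote derivatives in $s$. We have $\sigma\Phi'=-\frac c3s^2e^{-2s/3}$, so that $(\sigma\Phi')'=-\frac29\sigma\Phi$. Thus $\Phi\in H^1(m_0)$ has mean zero, and
\[
\int_0^r\Phi\sigma=-\int_r^\infty\Phi\sigma=\tfrac92\,\sigma(r)|\Phi'(r)|.
\]
For $g\in H^1(m_0)$ with mean zero, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{align*}
\int g^2\sigma&=\iint_{s<t}(g(t)-g(s))^2\sigma(s)\sigma(t)\\
&\le\iint_{s<t}\Big(\int_s^t\frac{(g')^2}{|\Phi'|}\Big)\big(\Phi(s)-\Phi(t)\big)\sigma(s)\sigma(t)\\
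&=\int_0^\infty\frac{g'(r)^2}{|\Phi'(r)|}\Big(\int_0^r\Phi\sigma\Big)dr=\frac92\int(g')^2\sigma .
\end{align*}
Equality holds exactly when $g'$ is a multiple of $\Phi'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:effective}]
Take any sequences $\epsilon_n\to0$ and $b_n\ge\epsilon_n^{-2}$. Then $v_1,v_2\to(-1,0)$ and $v_3,v_4\to0$. We apply Lemma~\ref{lem:stability} with $\xi_n=\xi=(E_1,\dots,E_4)$, and with $A_n$ the matrix with columns $v_j$. The limit measure is $m_0$. Condition~\eqref{eq:moment} holds with $\vartheta=0.96>2\sqrt{2/9}$, because
\[
\EE\,e^{\vartheta|Z|}\le\prod_j(1-\vartheta|v_j|)^{-1}.
\]
Any sequence of points taken from the cores has a subsequence converging to a point of $\supp m_0$. The conclusion of the lemma therefore gives uniform convergence on the cores.
\end{proof}

\section{The barrier}\label{sec:barrier}

Throughout this section $\epsilon$ is fixed as in~\eqref{eq:fixed}, and $b$ is large.

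\subsection{Estimating the drift}

We do not need a formula for $\rho$. It is enough to use the standard differential identity for convolutions of exponentials.

\begin{lemma}\label{lem:drift}
The potential $V$ is finite, and $\nabla V$ is locally Lipschitz. Moreover,
\begin{align}
\partial_xV+\tfrac4\epsilon|\partial_yV|\le b,\qquad \epsilon|\partial_yV|&\le1+\partial_xV&&\text{in }\RR^2,\label{eq:global}\\
\nabla V&=(b,0)&&\text{in }\Wing,\label{eq:wing}\\
\partial_xV-\tfrac\epsilon2|\partial_yV|&\ge D_b:=\frac{b+1}{2+8\epsilon^{-2}}-1&&\text{in }\RR^2\setminus T.\label{eq:transversal}
\end{align}
\end{lemma}

\begin{proof}
The vectors $v_j$ positively span $\RR^2$, so $\rho>0$. Let $\rho_j$ be the density of $\sum_{i\ne j}E_iv_i$. Then $\rho(z)=\int_0^\infty e^{-s}\rho_j(z-sv_j)\,ds$, and hence
\[
v_j\cdot\nabla\rho=\rho_j-\rho.
\]
No two of the $v_j$ are parallel, so the sum of any two terms in~\eqref{eq:Z} has a bounded density. The same identity then shows that each $\rho_j$ is Lipschitz, and so is $\nabla\rho$. We obtain
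\[
v_j\cdot\nabla V=1-\rho_j/\rho\le1,
\]
with equality outside the cone spanned by the other three vectors. These four inequalities are~\eqref{eq:global}.

The cone spanned by $v_1,v_2,v_4$ is disjoint from $\Wing$ and from $\{y\ge0\}\setminus T$. So $v_3\cdot\nabla V=1$ on both of these sets. Symmetrically, $v_4\cdot\nabla V=1$ on $\Wing$ and on $\{y\le0\}\setminus T$. This proves~\eqref{eq:wing}, and shows that the first inequality in~\eqref{eq:global} is an equality outside $T$. Combining this with the second inequality,
\[
b-\partial_xV\le4\epsilon^{-2}(1+\partial_xV),\qquad\text{that is,}\qquad 1+\partial_xV\ge\frac{b+1}{1+4\epsilon^{-2}}.
\]
Finally, $\partial_xV-\frac\epsilon2|\partial_yV|\ge\frac12(1+\partial_xV)-1\ge D_b$.
\end{proof}

In particular, $\psi\in C^2(\RR^2)$ by Schauder theory. Note also that $D_b\to\infty$ as $b\to\infty$.

\subsection{A positive supersolution outside the core}

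The maximum principle for $L+\mu$ holds wherever there is a positive supersolution (see~\cite{BNV}). We need one that grows faster than $\psi$.

\begin{lemma}\label{lem:q}
Let $z_0:=(-1,0)$ and $q(z):=e^{|z-z_0|/2}$. For $b$ large,
\begin{equation}\label{eq:tail}
\rho(z)\le\epsilon^{-1}e^{-0.995|z|}\quad\text{in }\RR^2,
\end{equation}
and $(L+\mu)q<0$ in $\RR^2\setminus\Core$.
\end{lemma}

\begin{proof}
The density of $E_1v_1+E_2v_2$ is $\rho_T=(2\epsilon)^{-1}e^x\1_T$, which is at most $(2\epsilon)^{-1}e^{-0.995|z|}$. We have $\rho(z)=\EE\,\rho_T(z-Y)$, where $Y=E_3v_3+E_4v_4$. For large $b$ we have $\EE\,e^{|Y|}\le2$, which gives~\eqref{eq:tail}.

The disc $\{|z'-z_0|\le\epsilon/2\}$ lies in the interior of $T$. On it, $\rho\to\rho_T$ uniformly as $b\to\infty$, and $\rho_T\ge e^{-1.05}/(2\epsilon)>1/(6\epsilon)$. So for large $b$, all $z'$ in this disc and all $z$,
\[
\nabla V(z)\cdot(z-z')\ge V(z)-V(z')\ge0.995|z|-2,
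\]
where the first inequality is convexity. Optimizing over $z'$,
\[
\nabla V(z)\cdot(z-z_0)\ge0.995|z|-2+\tfrac\epsilon2|\nabla V(z)|.
\]
If $z\notin\Core$, then either $|z|>1000$, or $z\notin T$ and $|\nabla V(z)|\ge D_b\ge8/\epsilon$. In both cases the right-hand side is at least $0.99|z|+2\ge0.99|z-z_0|+1$. Therefore
\[
\frac{(L+\mu)q}{q}=\frac14+\frac{1-\nabla V\cdot(z-z_0)}{2|z-z_0|}+\mu\le0.25-0.495+0.23<0 .\qedhere
\]
\end{proof}

\subsection{Proof of the barrier inequality}

The function $w$ is not smooth, but at each point it is touched from above by a smooth supersolution.

\begin{lemma}\label{lem:touch}
Let $b$ be large, and let $z_*\notin\Core$. There is a $C^2$ function $\tilde w$, defined near $z_*$, with $\tilde w\ge w$, $\tilde w(z_*)=w(z_*)$ and $(L+\mu)\tilde w(z_*)\le0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:global}, $(L+\mu)e^{\theta x}=\theta(b-\partial_xV)e^{\theta x}\ge0$. Hence
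\[
(L+\mu)(-a-ae^{\theta x})\le-\mu a\le-a/5 .
\]
It is therefore enough to find a $C^2$ function $\tilde p\ge p$ near $z_*$, equal to $p$ at $z_*$, with $(L+\mu)\tilde p(z_*)\le a/5$. There are two cases.

\emph{Case 1: $p(z_*)<p_1(z_*)$.} Then $I(z_*)>0$, and $z_*\in\Wing$ by~\eqref{eq:Lambda}. Take $\tilde p=p_2$. By~\eqref{eq:wing}, near $z_*$,
\[
(L+\mu)p_2=\Lambda e^{bx/2}(\Delta-\kappa^2)K_0(\kappa|z-z_1|)=0 .
\]

\emph{Case 2: $p(z_*)=p_1(z_*)$.} Take $\tilde p=f(x\mp\frac\epsilon2y+6)$, with the sign chosen so that $\pm y_*=|y_*|$. Since $f$ is $C^2$ and nondecreasing, $\tilde p$ is $C^2$ and $\tilde p\ge p_1\ge p$, with equality at $z_*$. Let $s=I(z_*)$. If $s\le0$, then $(L+\mu)\tilde p(z_*)=0$.

If $s>0$, then $z_*\notin T$, because $T\cap\{I>0\}\subset\Core$. So~\eqref{eq:transversal} applies at $z_*$. We have $f'=H(3s^2+s^3)e^s$, and consequently $f\le f'$ and $f''\le6Hse^s+2f'$. For $D_b\ge9$ this gives
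\[
(L+\mu)\tilde p(z_*)\le2f''-D_bf'+f\le He^s\big(12s-3(D_b-5)s^2\big).
\]
The last expression is positive only for $s<4/(D_b-5)\le1$. It is thus at most $48eH/(D_b-5)$, which is less than $a/5$ for large $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We first check the inequality on $\Core$. There $x\le0$, so $w\ge-2a+p$, and $p=p_1$ by~\eqref{eq:Lambda}. If $x\le-4$, then~\eqref{eq:fixed} gives $\psi\le\Phi(-4)+a=-2a\le w$. If $x\ge-4$, then $I\ge1$ and $p_1\ge H$, so that $\psi\le\Phi(0)+a=H-2a\le w$.

Suppose that $t:=\sup(\psi-w)/q>0$. By Lemma~\ref{lem:growth}, $\psi(z)\le Ce^{\sqrt\mu|z|}$ with $\sqrt\mu<\frac12$. Also $-w\le a+ae^{\theta x}$ with $\theta<\frac12$. Hence $(\psi-w)_+/q\to0$ at infinity, and the supremum is attained at some $z_*\notin\Core$.

With $\tilde w$ as in Lemma~\ref{lem:touch}, the function $F=\tilde w+tq-\psi$ is nonnegative near $z_*$ and vanishes at $z_*$. So $(L+\mu)F(z_*)\ge0$. But $(L+\mu)\psi=0$, and Lemmas~\ref{lem:q} and~\ref{lem:touch} give $(L+\mu)F(z_*)<0$. This contradiction proves the proposition.
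\end{proof}

\section{Bounded domains}\label{sec:bounded}

For the rest of the paper, we fix $\epsilon$ and $b$ for which Theorem~\ref{thm:plane} and~\eqref{eq:tail} hold. We keep the notation $V$, $\psi$, $\mu$ for this example. Recall that $2\sqrt\mu<0.96$. Let $\chi_n$ be a smooth, even, nonnegative mollifier supported in $B_{1/n}$, and set
\[
V_n:=V*\chi_n+|z|^2/n .
\]
This function is smooth and strongly convex. Moreover, $V_n\ge V$ by Jensen's inequality, and $V_n\to V$ locally uniformly.

\begin{proof}[Proof of Theorem~\ref{thm:neumann}]
We may assume that $D$ is centered at the origin. Take $M>\eta^{-1/2}$, and then $X$ such that $\psi<-M$ on $\partial B_X$. Let $m_n\propto\1_{n\Omega}e^{-V_n}dz$. By~\eqref{eq:tail} and dominated convergence, $m_n\to m_{\epsilon,b}$ weakly, and~\eqref{eq:moment} holds with $\vartheta=0.98$.

By Lemma~\ref{lem:stability}, with $A_n$ the identity, for large $n$ the eigenvalue $\mu(m_n)$ is simple, $\psi_{m_n}(0)>0$, and $\psi_{m_n}<-M$ on $\partial B_X$. By Lemma~\ref{lem:exterior}, $\psi_{m_n}\le-M$ on $n\overline\Omega\setminus B_X$. Chebyshev's inequality now gives
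\[
m_n\big(\{\psi_{m_n}\le\max_{\partial(n\Omega)}\psi_{m_n}\}\big)\le M^{-2}<\eta .
\]
Take $n$ so large that also $B_{X/n}\subset D$. The potential $z\mapsto V_n(nz)$ on $\Omega$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Apply Lemma~\ref{lem:stability} in the same way, with $\RR^2$ in place of $n\Omega$. We obtain a smooth, strongly convex $U$ such that $\nu\propto e^{-U}dz$ has a simple first eigenvalue, with $\psi_\nu(0)>0$ and $\psi_\nu<0$ on $\partial B_X$. Integration by parts gives
\[
\int(z\cdot\nabla U-2)\,g^2\,d\nu\le2\int|z||g||\nabla g|\,d\nu .
\]
By strong convexity, $\int|z|^2g^2d\nu\le C\|g\|^2_{H^1(\nu)}$, so $H^1(\nu)$ embeds compactly in $L^2(\nu)$.

The spaces $H^1_0(k\Omega)$ increase with $k$, and their union is dense in $H^1(\nu)$. By the min-max principle, the Dirichlet eigenvalues of $-\Delta+\nabla U\cdot\nabla$ in $k\Omega$ converge to the eigenvalues on $\RR^2$, which begin with $0<\mu(\nu)$. So for large $k$ the second Dirichlet eigenvalue is simple. Its eigenfunction $\varphi_k$ converges to $\psi_\nu$ in $L^2(\nu)$, up to sign, and hence locally uniformly by interior elliptic estimates.

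Thus $\varphi_k(0)>0$ and $\varphi_k<0$ on $\partial B_X$ for large $k$. By Courant's theorem the set $\{\varphi_k>0\}$ is connected, so it lies in $B_X$. By the strong maximum principle, $\varphi_k<0$ on $k\Omega\setminus B_X$. It remains to rescale by $1/k$.
\end{proof}

\section{Simplices as \texorpdfstring{$N\to\infty$}{N tends to infinity}}\label{sec:simplex}

The marginals of simplices are the B-splines of Curry and Schoenberg~\cite{CuS} and their multivariate analogues. As in one variable, convolutions of exponentials arise as their limits. The point of the next lemma is that all of the knots can be placed far from the origin.

Fix $X$ such that $\psi<-1$ on $\partial B_X$.

\begin{lemma}\label{lem:spline}
For all large $N$ there are points $w_1,\dots,w_{N+1}\in\RR^2\setminus B_X$ with the following property. Let $\lambda$ be uniformly distributed on $\{\lambda_i\ge0,\ \sum\lambda_i=1\}$, and let $m_N$ be the law of $\sum_i\lambda_iw_i$. Then $\overline{B_X}$ lies in the interior of $\supp m_N$, the eigenvalue $\mu(m_N)$ is simple, and
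\[
\psi_{m_N}(0)>0,\qquad \psi_{m_N}\le-1\ \text{ on }\supp m_N\setminus B_X .
\]
\end{lemma}

\begin{proof}
Set $w_j=Nv_j$ for $j\le4$, and $w_i=((-1)^iN^{1/4},0)$ for $5\le i\le N+1$. For large $N$ these points lie outside $B_X$, and the interior of their convex hull contains $\overline{B_X}$. We may write $\lambda_i=E_i/S$, where the $E_i$ are independent standard exponentials and $S=\sum_{i\le N+1}E_i$. Then
\[
\sum_i\lambda_iw_i=\frac NS\Big(Z+N^{-3/4}\sum_{i=5}^{N+1}(-1)^iE_i\,(1,0)\Big).
\]
We have $N/S\to1$ in probability, and the term added to $Z$ has second moment $O(N^{-1/2})$. So $m_N\to m_{\epsilon,b}$ weakly. Writing $e^{-U_N}$ for the density of $m_N$, it follows that $U_N\to V$ locally uniformly.

By~\eqref{eq:tail}, there is a radius $r$ such that $U_N(z)-U_N(0)\ge0.99|z|$ on $\partial B_r$ for all large $N$. By convexity, the same holds for all $|z|\ge r$. Hence~\eqref{eq:moment} holds with $\vartheta=0.98$, and we conclude by Lemmas~\ref{lem:stability} and~\ref{lem:exterior}.
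\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Fix $N$ as in Lemma~\ref{lem:spline}. The points $w_i$ affinely span $\RR^2$, so we can choose $w_i'\in\RR^{N-2}$ such that the $N+1$ points $(w_i,w_i')$ are affinely independent in $\RR^N$. Let $\Sigma_\delta$ be the simplex with vertices $(w_i,\delta w_i')$, and let $\pi:\RR^N\to\RR^2$ be the projection onto the first two coordinates.

The uniform measure on $\Sigma_\delta$ is the image of the uniform measure on $\Sigma_1$ under $A_\delta(z,z')=(z,\delta z')$. The image under $A_0$ is $m_N$. The supports are bounded, so Lemma~\ref{lem:stability} applies as $\delta\to0$. For small $\delta$ the first nontrivial Neumann eigenvalue of $\Sigma_\delta$ is therefore simple, and
\[
\sup_{\Sigma_\delta}\big|\psi_{\Sigma_\delta}-\psi_{m_N}\circ\pi\big|\longrightarrow0 .
\]
Fix $\delta$ so small that $\Sigma:=\Sigma_\delta$ satisfies
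\[
\psi_\Sigma>0\ \text{ on }\Sigma\cap\pi^{-1}(0),\qquad \psi_\Sigma<0\ \text{ on }\Sigma\setminus\pi^{-1}(B_X).
\]
Every vertex projects to some $w_i\notin B_X$, which proves the first statement.

For the second, recall that the set $\Sigma_-$ of interior points of $\Sigma$ where $\psi_\Sigma<0$ is connected, by Courant's theorem. The circle $\partial B_X$ lies in the projection of the interior of $\Sigma$. This interior is open and convex, so a partition of unity gives a loop in it that $\pi$ maps homeomorphically onto $\partial B_X$. The loop lies in $\Sigma_-$. Since $\pi$ maps $\Sigma_-$ into $\RR^2\setminus\{0\}$, the loop is not contractible in $\Sigma_-$.
\end{proof}

\end{document}
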